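\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\bprod}{\mathbin{\square}}
\newcommand{\id}{\operatorname{id}}

\title{An elementary construction of Eilenberg-MacLane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wille recently proved that every group $G$ occurs as the only nontrivial $A$-homotopy group of a connected graph, in any degree $n\geq 1$, provided $G$ is Abelian when $n\geq 2$. We give a short proof of this theorem directly from the definitions. In degree one the graph is the quotient of the Hamming graph on $G^5$ by the diagonal action, so it is finite when $G$ is. In higher degrees we grow a graph together with an $n$-cocycle, and the cocycle identifies its $k$-th $A$-homotopy group with the $n$-th finitely supported cohomology group of the grid $\ZZ^k$. We also recover Wille's corollary that every sequence of groups, Abelian from the second term on, is the sequence of $A$-homotopy groups of a graph.
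\end{abstract}

\tableofcontents

\section{Introduction}
The $A$-homotopy groups $\Ah_k(X)$ of a graph $X$, introduced in \cite{BKLW}, are formed from maps of the grid $\ZZ^k$ into $X$. They are easy to define and hard to compute, and it is natural to ask which groups can occur. Lutz \cite{Lutz} found graphs with nontrivial higher groups. Carranza and Kapulkin identified $\Ah_k(X)$ with the $k$-th homotopy group of a CW-complex $|N_1X|$ \cite{CK24}, and later showed that graphs model all homotopy types up to any fixed degree \cite{CK26}. Their construction gives no control above that degree. For directed graphs this restriction has been removed in \cite{EIXYZ}.

For undirected graphs, Wille \cite{Wille} prescribed all degrees at once by constructing \emph{Eilenberg-MacLane graphs}: for every $n\geq 1$ and every group $G$, Abelian if $n\geq 2$, there is a connected graph $K(G,n)$ with $\Ah_n\cong G$ and $\Ah_k=0$ for all $k\neq n$. His $K(G,1)$ is a quotient of an infinite join, analyzed by means of the discrete van Kampen, Mayer-Vietoris and Hurewicz theorems. For $n\geq 2$ he suspends this graph and kills the higher groups. To see that the lower groups survive he proves a Blakers-Massey theorem for graphs, which rests on a relative version of the comparison with $|N_1X|$.

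Here we reprove the existence of $K(G,n)$ in full (Theorems~\ref{thm:BG} and~\ref{thm:KMn}) without any of these tools. No topological space enters the proof, and all it needs from homological algebra is the long exact cohomology sequence. For $n=1$ we replace the infinite join by a product of five complete graphs. For an Abelian group $M$ we never determine what attaching a cell does to homotopy groups. Instead we carry along an $M$-valued $n$-cocycle $c$, which gives homomorphisms
\[
    \Ah_k(X)\longrightarrow H^n_c(\ZZ^k;M),\qquad [f]\longmapsto [f^*c],
\]
to the finitely supported cohomology of the grid. The target is $M$ for $k=n$ and zero otherwise. We then fill every hole in $X$ across which $c$ can be extended, and this makes all these homomorphisms bijective at once. The further results of \cite{Wille}, on relative groups and on Postnikov and Whitehead towers, are neither used nor reproved.

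Several ideas are borrowed. Attaching cells while extending a cohomology class is the method of Brown's representability theorem \cite{Brown}, and we organize it as a small object argument \cite{Quillen}. That a cube of bounded dimension cannot cross a wide collar is the observation behind the partial Mayer-Vietoris sequence of \cite{BGJW}, and it is central to \cite{CK26} and \cite{Wille}. The computation of $H^*_c(\ZZ^k;M)$ imitates the usual one for Euclidean space. In degree one, the lifting argument is a special case of the covering theory of \cite{KM}, the criterion that points of an orbit be at distance at least five is Wille's, and the Hamming graph plays the role of the group of step functions of \cite{HM}. The passage to sequences of groups (Corollary~\ref{cor:sequence}) follows \cite{Wille}.

Section~2 fixes the definitions. Section~3 computes the finitely supported cohomology of the grid and defines the homomorphisms above. Section~4 contains the two constructions.

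\section{Preliminaries}
Everything in this section is standard. Graphs are simple and may be infinite, $G$ denotes a group, and $M$ denotes an Abelian group. A set of vertices is identified with the subgraph it induces.

We write $x\sim y$ if the vertices $x$ and $y$ are equal or adjacent. A \emph{graph map} is a map of vertices that preserves $\sim$. Let $I_m$ be the path on $\{0,\dots,m\}$, and regard $\ZZ$ as the two-sided infinite path. In the \emph{box product} $X\bprod Y$, two pairs are adjacent if they agree in one coordinate and are adjacent in the other. The graphs $I_1^q$ and $\ZZ^k$ are box powers, and the zeroth power is a single vertex.

\subsection{Discrete homotopy groups}
Two graph maps $f,g\colon W\to X$ are \emph{close} if $f(w)\sim g(w)$ for all $w$. A \emph{homotopy} is a graph map $W\bprod I_m\to X$, or equivalently a finite sequence of graph maps $W\to X$ in which consecutive terms are close.

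\begin{definition}
Let $*$ be a vertex of $X$. A graph map $\ZZ^k\to X$ is \emph{almost everywhere constant} (a.e.c.) if it sends all but finitely many vertices to $*$. The set of a.e.c.\ maps, modulo homotopies through a.e.c.\ maps, is denoted by $\Ah_k(X)=\Ah_k(X,*)$. A map is \emph{null} if it represents the class of the constant map.
\end{definition}

Thus $\Ah_0(X)$ is the pointed set of components of $X$. For $k\geq 1$ the set $\Ah_k(X)$ is a group under concatenation,
\[
    (f\cdot g)(v)=\begin{cases} f(v+Ne_1) & \text{for } v_1\leq 0,\\ g(v-Ne_1) & \text{for } v_1\geq 0,\end{cases}
\]
where $e_1=(1,0,\dots,0)$ and $N$ is large. Increasing $N$ by one produces a close map, so every large $N$ gives the same class. In the same way, translating an a.e.c.\ map does not change its class.

\subsection{Discrete cohomology groups}
We use the dual of the cubical chain complex of \cite{BCW}. A \emph{$q$-cube} in $X$ is a graph map $\sigma\colon I_1^q\to X$. Its \emph{faces} $\sigma_i^0$ and $\sigma_i^1$ are obtained by setting the $i$-th coordinate to $0$ and to $1$. It is \emph{degenerate} if it does not depend on one of its coordinates. We say that $\sigma$ \emph{lies in}, \emph{meets} or \emph{avoids} a set of vertices if its image does. Note that any two vertices of a $q$-cube are at distance at most $q$.

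A \emph{$q$-cochain} is an $M$-valued function on the $q$-cubes that vanishes on the degenerate ones. The cochains form a complex $C^*(X)$ with differential
\[
    (\delta z)(\sigma)=\sum_i(-1)^{i-1}\bigl(z(\sigma_i^1)-z(\sigma_i^0)\bigr),
\]
and a graph map $f$ induces the cochain map $(f^*z)(\sigma)=z(f\sigma)$.

Let $f,g\colon W\to X$ be close. A $q$-cube $\sigma$ in $W$ gives a $(q+1)$-cube $\hat\sigma$ in $X$, defined by $\hat\sigma(0,u)=f\sigma(u)$ and $\hat\sigma(1,u)=g\sigma(u)$. It is degenerate if $\sigma$ is degenerate or if $f\sigma=g\sigma$. The \emph{prism operator} $P\colon C^{q+1}(X)\to C^q(W)$ is given by $(Pz)(\sigma)=z(\hat\sigma)$. The first pair of faces of $\hat\sigma$ is $f\sigma,g\sigma$, and the other faces are the prisms on the faces of $\sigma$. Hence
\begin{equation}\label{eq:prism}
    \delta P+P\delta=g^*-f^*,\qquad\text{and}\qquad (Pz)(\sigma)=0\ \text{ whenever } f\sigma=g\sigma.
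\end{equation}

A cochain on $\ZZ^k$ is \emph{finitely supported} if it vanishes on all cubes that avoid some finite set. Equivalently, it is nonzero on only finitely many cubes. These cochains form a subcomplex $C^*_c(\ZZ^k)$, whose cohomology we denote by $H^*_c(\ZZ^k;M)$.

\section{Cochains on the grid}
\subsection{Finitely supported cohomology}
\begin{proposition}\label{prop:grid}
The group $H^q_c(\ZZ^k;M)$ is isomorphic to $M$ for $q=k$ and vanishes for $q\neq k$.
\end{proposition}
\begin{proof}
For $k=0$ all cubes of positive dimension are degenerate, and the claim follows. Let $k\geq 1$ and write the vertices of $\ZZ^k$ as $(v,t)$ with $v\in\ZZ^{k-1}$ and $t\in\ZZ$. Consider three subcomplexes of $C^*(\ZZ^k)$:
\begin{itemize}
    \item $D$ consists of the cochains that vanish on all cubes avoiding $B\times\ZZ$, for some finite set $B\subseteq\ZZ^{k-1}$;
    \item $D^+$ consists of the elements of $D$ that vanish on all cubes in $\{t\leq a\}$, for some $a$;
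    \item $D^-$ consists of the elements of $D$ that vanish on all cubes in $\{t\geq a\}$, for some $a$.
\end{itemize}
Since $q$-cubes have diameter at most $q$, we have $D^+\cap D^-=C_c^*(\ZZ^k)$. Given $z\in D$, let $z^-$ agree with $z$ on the cubes in $\{t\leq 0\}$ and vanish on all others. Then $z^-\in D^-$ and $z-z^-\in D^+$. So there is a short exact sequence
\begin{equation}\label{eq:ses}
    0\longrightarrow C^*_c(\ZZ^k)\longrightarrow D^+\oplus D^-\longrightarrow D\longrightarrow 0.
\end{equation}

Let $J\subseteq\ZZ$ be a nonempty interval, possibly unbounded. For $j\geq 0$ let $\pi_j\colon\ZZ^k\to\ZZ^k$ be the graph map that keeps $v$ and moves $t$ to the nearest integer within distance $j$ of $J$. The maps $\pi_j$ and $\pi_{j+1}$ are close; let $P_j$ be their prism operator. Any given cube is fixed by $\pi_j$ for all large $j$. By \eqref{eq:prism}, the sum $h=\sum_{j\geq 0}P_j$ is therefore finite on each cube, and
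\[
    \delta h+h\delta=\id-\pi_0^*.
\]
No $\pi_j$ changes $v$, so $h$ maps $D$ to $D$. Every $\pi_j$ fixes $\ZZ^{k-1}\times J$, so $hz$ vanishes on the cubes in this set.

If a cocycle $z\in D^+$ vanishes on the cubes in $\{t\leq a\}$, take $J=(-\infty,a]$. Then $\pi_0^*z=0$, so $z=\delta hz$ with $hz\in D^+$. Thus $D^+$ is acyclic, and by symmetry so is $D^-$.

Now take $J=\{0\}$. Restriction to $\{t=0\}$ is a map $D\to C_c^*(\ZZ^{k-1})$, and pullback along $(v,t)\mapsto v$ is a map in the other direction. Their composites are the identity and $\pi_0^*$, so they are inverse homotopy equivalences. The long exact sequence of \eqref{eq:ses} now gives
\[
    H^q_c(\ZZ^k;M)\cong H^{q-1}(D)\cong H^{q-1}_c(\ZZ^{k-1};M),
\]
and the claim follows by induction on $k$.
\end{proof}

\subsection{From homotopy classes to cohomology classes}
\begin{lemma}\label{lem:Phi}
Let $n\geq 1$ and let $c$ be an $n$-cocycle on a based graph $X$. Then
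\[
    \Phi_k\colon\Ah_k(X)\longrightarrow H^n_c(\ZZ^k;M),\qquad [f]\longmapsto[f^*c],
\]
is well defined for $k\geq 0$ and is a homomorphism for $k\geq 1$.
\end{lemma}
\begin{proof}
Constant $n$-cubes are degenerate, so $f^*c$ is finitely supported when $f$ is a.e.c. Two close a.e.c.\ maps $f$ and $g$ differ at only finitely many vertices. By \eqref{eq:prism}, $Pc$ is then finitely supported and $g^*c-f^*c=\delta Pc$. Hence $\Phi_k$ is well defined.

Let $f'$ and $g'$ be the translates of $f$ and $g$ used in the concatenation $f\cdot g$. For large $N$, no $n$-cube meets both $\{f'\neq *\}$ and $\{g'\neq *\}$, so $(f\cdot g)^*c=f'^*c+g'^*c$. Since $[f']=[f]$ and $[g']=[g]$, the map $\Phi_k$ is a homomorphism.
\end{proof}

\section{Graphs with prescribed A-homotopy groups}
\subsection{The graph $BG$}
\begin{construction}
Let $EG$ be the \emph{Hamming graph} on $G^5$, in which two tuples are adjacent if they differ in exactly one coordinate. The group $G$ acts on $EG$ by multiplying all coordinates on the left. Let $BG$ be the graph of orbits, two distinct orbits being adjacent if they have adjacent representatives, and let $\rho\colon EG\to BG$ be the quotient map. The basepoints are $e=(1,1,1,1,1)$ and $\rho(e)$.
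\end{construction}

Distinct points of an orbit differ in every coordinate, so they are at distance $5$.

\begin{lemma}\label{lem:lift}
Let $W$ be a box product of finitely many copies of $\ZZ$ and $I_m$, and let $f\colon W\to BG$ be a graph map. Every lift of $f$ at a single vertex extends uniquely to a graph map $\tilde f\colon W\to EG$ with $\rho\tilde f=f$. The lift is constant on each connected subgraph on which $f$ is constant.
\end{lemma}
\begin{proof}
If $y\sim\rho(x)$, then translating representatives gives a point $\tilde y\sim x$ in the orbit $y$. It is unique, since two such points are at distance at most $2$. So walks, by which we mean sequences whose consecutive terms are related by $\sim$, lift uniquely once the first vertex is lifted. This gives uniqueness and the last assertion.

Suppose two walks in $BG$ of length at most $2$ have the same ends, and lift them from the same vertex. The lifts end in the same orbit at distance at most $4$, hence at the same vertex. Any two walks in $W$ with the same ends are related by replacements of such short subwalks: sort the steps by coordinate direction, then cancel backtracks and stationary steps. So we may define $\tilde f(w)$ by lifting the image of any walk from the given vertex to $w$, and the result is a graph map.
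\end{proof}

\begin{theorem}\label{thm:BG}
For every group $G$, the graph $BG$ is connected, $\Ah_1(BG)\cong G$, and $\Ah_k(BG)=0$ for $k\geq 2$.
\end{theorem}
\begin{proof}
For $0\leq i\leq 5$, let $h_i\colon EG\to EG$ replace the first $i$ coordinates by $1$. These maps fix $e$ and form a homotopy from the identity to the constant map. Hence $EG$ and $BG$ are connected. Moreover, if $f\colon\ZZ^k\to BG$ has an a.e.c.\ lift $\tilde f$, then the maps $\rho h_i\tilde f$ show that $f$ is null.

For $k\geq 2$, an a.e.c.\ map $f$ is constant on the complement of a large box, and this complement is connected. By Lemma~\ref{lem:lift} there is a lift equal to $e$ outside the box, so $f$ is null.

For $k=1$, take the lift with $\tilde f(t)=e$ for $t\ll 0$. Then $\tilde f(t)=\gamma_fe$ for $t\gg 0$, with a unique $\gamma_f\in G$. The lift of a homotopy $\ZZ\bprod I_m\to BG$ through a.e.c.\ maps is constant far to the left and constant far to the right, so $\gamma_f$ depends only on $[f]$. The lift of $f\cdot g$ is $\tilde f$ followed by $\gamma_f\tilde g$, so $\gamma_{f\cdot g}=\gamma_f\gamma_g$. The homomorphism $[f]\mapsto\gamma_f$ is surjective because $EG$ is connected. It is injective because $\gamma_f=1$ means that $\tilde f$ is a.e.c.
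\end{proof}

\begin{remark}
For finite $G$ the graph $BG$ has $|G|^4$ vertices, whereas the model in \cite{Wille} is infinite. For example, the $5$-cube with antipodal vertices identified, known as the Clebsch graph, is a $K(\ZZ/2,1)$ on $16$ vertices.
\end{remark}

\subsection{The graph $K(M,n)$}
Fix $n\geq 1$ and an Abelian group $M$. In this subsection a \emph{pair} $(X,c)$ is a graph $X$ with an $M$-valued $n$-cocycle $c$. An \emph{extension} of $(X,c)$ is a pair $(X',c')$ such that $X$ is an induced subgraph of $X'$ and $c'$ restricts to $c$.

\begin{definition}
A \emph{hole} in $(X,c)$ is a triple $(F,g,z)$ consisting of
\begin{itemize}
    \item a finite set $F\subseteq\ZZ^d$, for some $d\geq 1$,
    \item a graph map $g\colon\ZZ^d\setminus F\to X$ with finite image, and
    \item an $n$-cocycle $z$ on all of $\ZZ^d$ whose restriction to $\ZZ^d\setminus F$ is $g^*c$.
\end{itemize}
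A \emph{filling} of the hole is a graph map $\bar g\colon\ZZ^d\to X$ that agrees with $g$ outside some finite set and satisfies $\bar g^*c=z$.
\end{definition}

A filling may differ from $g$ on a set larger than $F$. This leaves room for a collar.

\begin{lemma}\label{lem:fill}
Every pair $(X,c)$ has an extension $(X',c')$ in which every hole of $(X,c)$ has a filling.
\end{lemma}
\begin{proof}
For each hole $\lambda=(F_\lambda,g_\lambda,z_\lambda)$, let $U_\lambda$ be the finite set of vertices of its grid at distance at most $n+1$ from $F_\lambda$. The vertex set of $X'$ is the disjoint union of $X$ and all the $U_\lambda$. Define a map $\bar g_\lambda$ from the grid to $X'$ by
\[
    \bar g_\lambda(u)=\begin{cases}u&\text{for } u\in U_\lambda,\\ g_\lambda(u)&\text{for } u\notin U_\lambda.\end{cases}
\]
The edges of $X'$ are those of $X$ together with the images under $\bar g_\lambda$ of the grid edges that have an end in $U_\lambda$. Then each $\bar g_\lambda$ is a graph map, $X$ is an induced subgraph of $X'$, and $U_\lambda$ induces the same graph in $X'$ as in the grid.

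Let $F\subseteq X'$ be the union of the $F_\lambda$. Define $r\colon X'\setminus F\to X$ to be the identity on $X$ and $g_\lambda$ on $U_\lambda\setminus F_\lambda$. Then $r\bar g_\lambda=g_\lambda$ outside $F_\lambda$, and so $r$ is a graph map.

A walk in $X'$ that starts in $F_\lambda$ and has length at most $n+1$ stays in $U_\lambda$. Consequently,
\begin{equation}\label{eq:dichotomy}
    \text{every cube in $X'$ of dimension at most $n+1$ lies in some $U_\lambda$ or avoids $F$.}
\end{equation}
For an $n$-cube $\sigma$ in $X'$ put
\[
    c'(\sigma)=\begin{cases}z_\lambda(\sigma)&\text{if $\sigma$ lies in $U_\lambda$},\\ c(r\sigma)&\text{if $\sigma$ avoids $F$}.\end{cases}
\]
If both cases apply, then $z_\lambda(\sigma)=c(g_\lambda\sigma)=c(r\sigma)$ by the definition of a hole. So $c'$ is a well-defined cochain, and it restricts to $c$ on $X$. It restricts to a cocycle on each $U_\lambda$ and on $X'\setminus F$, so it is a cocycle by \eqref{eq:dichotomy}.

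Finally, an $n$-cube $\sigma$ in the grid lies in $U_\lambda$ or avoids $F_\lambda$. In the first case $c'(\bar g_\lambda\sigma)=z_\lambda(\sigma)$ by definition. In the second case $c'(\bar g_\lambda\sigma)=c(r\bar g_\lambda\sigma)=c(g_\lambda\sigma)=z_\lambda(\sigma)$. Thus $\bar g_\lambda$ is a filling of $\lambda$.
\end{proof}

\begin{construction}\label{con:KMn}
Let $X_0$ be a single vertex $*$ and let $c_0=0$. Obtain $(X_{j+1},c_{j+1})$ from $(X_j,c_j)$ by Lemma~\ref{lem:fill}, and let $X=\bigcup_jX_j$. Every cube in $X$ lies in some $X_j$, so the $c_j$ define an $n$-cocycle $c$ on $X$.
\end{construction}

The map in a hole has finite image, so every hole in $(X,c)$ is a hole in some $(X_j,c_j)$. Therefore \emph{every hole in $(X,c)$ has a filling in $(X,c)$}. This is the only property of $(X,c)$ that we use.

\begin{theorem}\label{thm:KMn}
The graph $X$ of Construction~\ref{con:KMn} is connected, $\Ah_n(X)\cong M$, and $\Ah_k(X)=0$ for $k\neq n$.
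\end{theorem}
\begin{proof}
By Proposition~\ref{prop:grid} and Lemma~\ref{lem:Phi}, it suffices to show that $\Phi_k$ is surjective for $k\geq 1$, and that $\Phi_k[f]=0$ implies that $f$ is null for $k\geq 0$. The case $k=0$ of the second statement is the connectedness of $X$.

For surjectivity, let $z$ be an $n$-cocycle on $\ZZ^k$ that vanishes on all cubes avoiding a finite set $F$, and let $g$ be constant with value $*$. Then $(F,g,z)$ is a hole. Its filling $\bar g$ is a.e.c.\ and satisfies $\Phi_k[\bar g]=[z]$.

Now let $f\colon\ZZ^k\to X$ be a.e.c.\ with $f^*c=\delta b$, where $b\in C_c^{n-1}(\ZZ^k)$. Choose a finite set $B\subseteq\ZZ^k$ such that $f=*$ outside $B$ and $b$ vanishes on all cubes avoiding $B$. Write the vertices of $\ZZ^{k+1}$ as $(v,t)$, let $p(v,t)=v$, and let $F=B\times\{-n,\dots,0\}$. Define a map $g$ on $\ZZ^{k+1}\setminus F$ and an $(n-1)$-cochain $b'$ on $\ZZ^{k+1}$ by
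\[
    g(v,t)=\begin{cases}f(v)&\text{for } t\leq 0,\\ *&\text{for } t>0,\end{cases}
    \qquad\qquad
    b'(\tau)=\begin{cases}b(p\tau)&\text{if $\tau$ lies in } \{t\leq 0\},\\ 0&\text{otherwise.}\end{cases}
\]
We claim that $(F,g,\delta b')$ is a hole. An edge from $(v,0)$ to $(v,1)$ that avoids $F$ has $v\notin B$, so both its ends go to $*$. Hence $g$ is a graph map, and its image is finite. Let $\sigma$ be an $n$-cube avoiding $F$. If $\sigma$ lies in $\{t\leq 0\}$, then
\[
    (\delta b')(\sigma)=(\delta b)(p\sigma)=c(fp\sigma)=c(g\sigma).
\]
Otherwise $\sigma$ has a vertex with $t\geq 1$, so all its vertices have $t>-n$. As $\sigma$ avoids $F$, each of its vertices $(v,t)$ with $t\leq 0$ has $v\notin B$. Thus $g\sigma$ is constant and $b'$ vanishes on every face of $\sigma$, which gives $(\delta b')(\sigma)=0=c(g\sigma)$. This proves the claim.

Let $\bar g$ be a filling of this hole. It agrees with $g$ outside a finite set. So each map $\bar g(\,\cdot\,,t)$ is a.e.c., and it equals $f$ for $t\ll 0$ and the constant map for $t\gg 0$. Hence $f$ is null.
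\end{proof}

Theorems~\ref{thm:BG} and~\ref{thm:KMn} together provide a graph $K(G,n)$ for every $n\geq 1$ and every group $G$ that is Abelian if $n\geq 2$.

\begin{corollary}\label{cor:sequence}
Let $G_1,G_2,\dots$ be groups, with $G_n$ Abelian for $n\geq 2$. Then some connected graph $Y$ satisfies $\Ah_k(Y)\cong G_k$ for all $k\geq 1$.
\end{corollary}
\begin{proof}
Let $(Y_n,*_n)$ be a $K(G_n,n)$. The vertices of $Y$ are the sequences $(y_n)$ with $y_n\in Y_n$ and $y_n=*_n$ for all but finitely many $n$. We put $y\sim y'$ if $y_n\sim y_n'$ for all $n$, and take $(*_n)$ as the basepoint. Moving one coordinate at a time shows that $Y$ is connected.

The projection $Y\to Y_k$ has a based section, so it induces a surjection $\Ah_k(Y)\to\Ah_k(Y_k)\cong G_k$. Let $f=(f_n)$ represent an element of the kernel. Then $f_k$ is null, and every other $f_n$ is null because $\Ah_k(Y_n)=0$. Since $f$ has finite image, only finitely many $f_n$ are nonconstant. Contracting these one after another shows that $f$ is null.
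\end{proof}

\begin{thebibliography}{BKLW01}
\bibitem[BCW14]{BCW} H.~Barcelo, V.~Capraro and J.~A. White. Discrete homology theory for metric spaces. \emph{Bull. Lond. Math. Soc.}, 46(5):889--905, 2014.
\bibitem[BGJW21]{BGJW} H.~Barcelo, C.~Greene, A.~S. Jarrah and V.~Welker. On the vanishing of discrete singular cubical homology for graphs. \emph{SIAM J. Discrete Math.}, 35(1):35--54, 2021.
\bibitem[BKLW01]{BKLW} H.~Barcelo, X.~Kramer, R.~Laubenbacher and C.~Weaver. Foundations of a connectivity theory for simplicial complexes. \emph{Adv. Appl. Math.}, 26(2):97--128, 2001.
\bibitem[Bro62]{Brown} E.~H. Brown, Jr. Cohomology theories. \emph{Ann. of Math. (2)}, 75:467--484, 1962.
\bibitem[CK24]{CK24} D.~Carranza and K.~Kapulkin. Cubical setting for discrete homotopy theory, revisited. \emph{Compos. Math.}, 160(12):2856--2903, 2024.
\bibitem[CK26]{CK26} D.~Carranza and K.~Kapulkin. Discrete homotopy hypothesis for $n$-types. Preprint, arXiv:2602.19293, 2026.
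\bibitem[EIX+26]{EIXYZ} B.~Eldridge, S.~O. Ivanov, X.~Xu, S.-T. Yau and M.~Zhang. The discrete homotopy hypothesis for directed graphs. Preprint, arXiv:2605.04959, 2026.
\bibitem[HM58]{HM} S.~Hartman and J.~Mycielski. On the imbedding of topological groups into connected topological groups. \emph{Colloq. Math.}, 5:167--169, 1958.
\bibitem[KM25]{KM} K.~Kapulkin and U.~Mavinkurve. The fundamental group in discrete homotopy theory. \emph{Adv. Appl. Math.}, 164:102838, 2025.
\bibitem[Lut21]{Lutz} B.~Lutz. Higher discrete homotopy groups of graphs. \emph{Algebr. Comb.}, 4(1):69--88, 2021.
\bibitem[Qui67]{Quillen} D.~G. Quillen. \emph{Homotopical algebra}. Lecture Notes in Mathematics 43, Springer, 1967.
\bibitem[Wil26]{Wille} G.~Wille. Eilenberg-MacLane spaces in A-homotopy theory. Preprint, arXiv:2610.03497, 2026.
\end{thebibliography}

\end{document}
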